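\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\bP{\mathbf P}\def\bQ{\mathbf Q}\def\F{\mathscr F}\def\G{\mathscr G}
\def\L{\mathscr L}\def\H{\mathscr H}\def\FC{\mathcal{FC}}
\def\nn{\nabla}\def\pp{\partial}\def\gg{\gamma}\def\rr{\rho}
\def\vv{\varepsilon}\def\dd{\delta}\def\ll{\lambda}\def\si{\sigma}
\def\<{\langle}\def\>{\rangle}\def\e{\mathrm e}
\def\tr{\operatorname{tr}}\def\Var{\operatorname{Var}}\def\Ric{\mathrm{Ric}}

\title{\bf Transportation Cost Inequality on Path Spaces and the Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $C(T)$ be the best constant in Talagrand's inequality, with respect to the uniform distance, for the Brownian motion up to time $T$ on a closed Riemannian manifold. We prove that $C(T)=O(T)$ if the fundamental group is virtually abelian, and that $C(T)/T\to\infty$ otherwise. No curvature condition is imposed. The same groups are characterized by the existence of couplings of Brownian motions which are Lipschitz in the starting points over the whole time axis.
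\end{abstract}

\section{Introduction}

Talagrand's transportation cost inequality \cite{T} has been proved on path spaces for the Cameron--Martin distance \cite{FU}, the $L^2$-distance \cite{Wa1,DGW} and the uniform distance \cite{WZ,FWW,Wa2}; see \cite{FK} for recent work over Carnot groups. On a manifold these results rest on curvature bounds, and their constants grow exponentially in time as soon as the Ricci curvature is negative somewhere. In this paper we determine the closed manifolds on which the inequality for the uniform distance holds at the Euclidean rate, that is, with a constant linear in time.

Let $N$ be a closed connected Riemannian manifold of dimension $d$, with distance $\rr$. Let $\P_x$ be the law of the diffusion generated by $\frac12\Delta$ starting from $x$, and let $\mu=\mu_o^T$ be the law under $\P_o$ of the path up to time $T$. Denote by $W_{2,d_\infty}$ the $L^2$-Wasserstein distance for $d_\infty(\gg,\gg')=\sup_{t\le T}\rr(\gg_t,\gg'_t)$, and by $C(o,T)$ the smallest constant such that
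\begin{equation}\label{T2}
W_{2,d_\infty}^2(F\mu,\mu)\le C(o,T)\,\mu(F\log F),\qquad F\ge0,\ \mu(F)=1.
\end{equation}
Fix $K\ge0$ with $\Ric\ge-K$. Fang, Wang and Wu \cite{FWW} proved that
\begin{equation}\label{FWW}
C(o,T)\le 2(\e^{KT}-1)/K,
\end{equation}
and Wang \cite{Wa2} showed that this bound, for all $o$ and $T$, is equivalent to $\Ric\ge-K$. Thus $C(o,T)\le2T$ holds for all $o,T$ exactly when $\Ric\ge0$. By the Cheeger--Gromoll theorem \cite{CG}, $\pi_1(N)$ is then virtually abelian: it has an abelian subgroup of finite index. We show that when $2T$ is relaxed to $O(T)$, this topological conclusion survives and becomes also sufficient.

Let $\FC_T$ be the class of functions $F(\gg)=f(\gg_{t_1},\dots,\gg_{t_m})$ with $0\le t_1<\dots<t_m\le T$ and $f\in C_b^\infty$. For $I\subset[0,\infty)$ put
$$|\nn_IF|=\sum_{t_j\in I}|\pp_jf|,\qquad |\nn F|=|\nn_{[0,\infty)}F|.$$
The latter is the local Lipschitz constant of $F$ for $d_\infty$.

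\begin{thm}\label{T1}
For any closed connected Riemannian manifold $N$, the following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $\pi_1(N)$ is virtually abelian.
\item[$(2)$] There is $\Lambda$ such that $|\nn_x\E_xF|^2\le\Lambda^2\E_x|\nn F|^2$ for all $x\in N$, $T>0$ and $F\in\FC_T$.
\item[$(3)$] There is $\Lambda$ such that Brownian motions $X,Y$ starting from any $x,y\in N$ can be coupled with
$$\E\sup_{t\ge0}\rr(X_t,Y_t)^2\le\Lambda^2\rr(x,y)^2.$$
\item[$(4)$] There is $C$ such that $C(o,T)\le CT$ for all $o\in N$ and $T>0$.
\item[$(5)$] $\liminf_{T\to\infty}C(o,T)/T<\infty$ for some $o\in N$.
\end{enumerate}
Moreover, $\liminf_{T\to\infty}C(o,T)/T>0$ whenever $\pi_1(N)$ is infinite.
\end{thm}

In particular, (2)--(5) do not depend on the metric. When $\Ric\ge0$, statement (3) with $\Lambda=1$ is given by the coupling by parallel displacement (cf.\ \cite{Ke,Cr}); in general our coupling is not claimed to be co-adapted. The closest result we know of is a discrete one. Brena and Bru\`e \cite{BB} prove that a virtually nilpotent group has a Cayley graph of non-negative Ollivier curvature if and only if it is virtually abelian, announce that nilpotency need not be assumed, and separate the two classes by a large-scale curvature. These results concern one-time marginals and contraction with constant equal or close to $1$.

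Let us describe the proof. If the deck group of the universal cover is abelian, a deck transformation can be inserted into a Brownian path during a bounded time interval, and then pushed to time infinity by local moves. Since $|\nn F|$ is additive in time, the total cost is bounded. Brownian bridges are not suited to these moves, as they may fail to have a spectral gap \cite{Eb1}. We use instead bridges which follow a prescribed curve, together with a weighted $L^1$-Poincar\'e inequality.

In the other direction there is no splitting theorem to appeal to. As in the work of Shalom \cite{Sh}, Kleiner \cite{Kl} and Ozawa \cite{Oz} on Gromov's theorem, we use equivariant harmonic maps into Hilbert spaces, and from \cite{Oz} we take the idea of studying their tensor squares spectrally. To each harmonic map the inequality associates a stationary divergence-free vector field on the path space, by a duality of the kind used in Varadhan's non-gradient method \cite{Va}. This field rules out weakly mixing representations, and shows that differentiation along a harmonic map almost preserves low frequencies. A sum rule then determines the decay of the heat kernel.

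\paragraph{Example 1.1.} A non-flat metric on a torus has negative Ricci curvature somewhere, so the bound (\ref{FWW}) is exponential. By Theorem \ref{T1}, the true order of $C(o,T)$ is $T$. On the other hand, the Heisenberg nilmanifold admits almost flat metrics, and its universal cover has polynomial growth and two-sided Gaussian heat kernel bounds. Yet $C(o,T)/T\to\infty$ for every metric on it.

\medskip
Section 2 establishes the gradient estimate for virtually abelian groups. Section 3 shows that a Poincar\'e inequality with linear constant forces the group to be virtually abelian. Theorem \ref{T1} is deduced in Section 4, and the bridges are constructed in the Appendix.

Except in Section 4 we work on the universal cover $M$ of $N$, keeping the notation $\rr,\P_x,\FC_T$. We write $\Gamma$ for the deck group, $\mathscr D$ for a bounded fundamental domain, $P_t$ and $p_t$ for the heat semigroup and kernel, $\F_t$ for the natural filtration and $\theta_t$ for the time shift. The measure $\bP^t_{x,y}$ is the Brownian bridge from $x$ to $y$ of duration $t$, normalized to have mass $p_t(x,y)$, and $\otimes$ denotes concatenation of paths. Constants $C,c>0$ may change from line to line.

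\section{The case with virtually abelian fundamental group}

Replacing $N$ by a finite cover, we assume in this section that $\Gamma=\Z^k$, $k\ge0$.

\subsection{Inequalities on a bounded time interval}

Let $dB_t$ be the It\^o differential of $\gg_t$ and $\mathscr W_t$ the damped parallel transport, so that $\|\mathscr W_t\|\le\e^{Kt/2}$. For $v\in T_xM$ put $\beta(v)=\int_0^1\<\mathscr W_tv,dB_t\>$. For $F\in\FC_T$ we have the standard formulae (see \cite{Hs,CHL})
\begin{gather}
\nn_v\E_xF=\E_x\sum_j\<\pp_jf,\mathscr W_{t_j}v\>
=\E_x[F\beta(v)]+\E_x\sum_j(1-t_j)^+\<\pp_jf,\mathscr W_{t_j}v\>,\label{Bi}\\
F=\E_xF+\int_0^T\<h_t,dB_t\>,\qquad |h_t|\le\e^{KT/2}\,\E_x(|\nn F|\,|\F_t).\label{CO}
\end{gather}
By (\ref{CO}),
\begin{equation}\label{cov}
\Var(F)\le C_T\E_x|\nn F|^2,\qquad |{\rm Cov}(F,F')|\le C_T\|\nn F'\|_\infty\E_x|\nn F|.
\end{equation}
Let $\mathscr U$ be the Gaussian isoperimetric function, which satisfies $\mathscr U\mathscr U''=-1$. As in \cite{CHL}, for $0\le F\le1$ It\^o's formula and (\ref{CO}) show that
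$$\big\{\mathscr U(\E_x(F|\F_t))^2+t\e^{KT}\E_x(|\nn F|\,|\F_t)^2\big\}^{1/2}$$
is a submartingale. This gives Bobkov's inequality $\mathscr U(\E_xF)\le\E_x\mathscr U(F)+C_T\E_x|\nn F|$, and hence, by the co-area formula, Cheeger's inequality
\begin{equation}\label{Ch}
\E_xF\le C_T\E_x|\nn F|\qquad\text{if }F\ge0,\ \P_x(F>0)\le\tfrac12.
\end{equation}
By approximation, (\ref{cov}) and (\ref{Ch}) extend to locally Lipschitz cylinder functions.

\begin{lem}\label{LW}
For every $c_1>0$ there exist $c_2\in(0,c_1]$ and $C$ with the following property. For all $x,y\in M$ and every bounded locally Lipschitz cylinder function $G$ on $[0,1]$ with $\P_y$-median $a$,
$$\E_y\big[|G-a|\,\e^{-c_1\rr(x,\gg_1)^2}\big]\le C\,\E_y\big[|\nn G|\,\e^{-c_2\rr(x,\gg_1)^2}\big].$$
\end{lem}

\begin{proof}
Put $D=\rr(x,y)$, $R=\rr(x,\gg_1)$ and $\Psi=\rr(y,\gg_1)\ge|R-D|$. For $F$ as in (\ref{Ch}), inequalities (\ref{cov}) and (\ref{Ch}) give $\E_y[F(1+\Psi)]\le C_0\E_y|\nn F|$. Let
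$$V(r)=\kappa\int_0^r\min\{s,|s-D|\}\,ds,\qquad\kappa=\min\{c_1,1/C_0\}.$$
Considering the ranges $r\le D/2$, $D/2\le r\le2D$ and $r\ge2D$, we get $\kappa r^2/32\le V(r)\le c_1r^2$. Take $F=(G-a)^\pm\e^{-V(R)}$. Since $C_0V'(R)\le\Psi$, the term coming from $\nn V(R)$ is absorbed by $\E_y[F\Psi]$, and $\E_yF\le C_0\E_y[|\nn G|\e^{-V(R)}]$.
\end{proof}

The following substitute for the Brownian bridge is constructed in the Appendix.

\begin{prp}\label{PB}
There are constants $C_*,C_n$ and probability kernels $\bQ^n_{x,z}$, $n\ge1$, on paths from $x$ to $z$ of duration $n$, such that the following hold with $w_n(x,z)=C_n\e^{C_*\rr(x,z)^2/n}$.
\begin{enumerate}
\item[\rm(i)] $\bQ^n_{x,z}\le w_n(x,z)\bP^n_{x,z}$. For $n=1$, the constants in this bound stay bounded when the metric is multiplied by a factor larger than $1$.
\item[\rm(ii)] For $F\in\FC_n$, the function $\bQ^n_{x,z}(F)$ is locally Lipschitz, and its local Lipschitz constant in $x$ or in $z$ is at most $w_n(x,z)\bP^n_{x,z}(|\nn F|)$.
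\item[\rm(iii)] For $x,y\in M$ with $\rr(x,y)=D$ there are probability measures
$$\nu'\le w_n(x,y)\int_{\rr(x,z)\le D+1}\bP^1_{z,y}\,dz,\qquad
\nu''\le w_n(x,y)\int_{\rr(z,y)\le D+1}\bP^1_{x,z}\,dz$$
such that, for $F\in\FC_{n+1}$,
$$|(\bQ^n_{x,\cdot}\otimes\nu')(F)-(\nu''\otimes\bQ^n_{\cdot,y})(F)|\le w_n(x,y)\bP^{n+1}_{x,y}(|\nn F|).$$
\end{enumerate}
\end{prp}

We also need a form of the irreducibility of pinned Wiener measure. For compact manifolds such results are due to Aida \cite{Ai} and Eberle \cite{Eb2}; we give a direct proof on $M$.

\begin{lem}\label{LI}
Let $\chi\in L^2(\P_x)$ be $\F_\ell$-measurable with $\E_x(\chi|\gg_\ell)=0$. For every $\vv>0$ there is $C$ such that
$$|\E_x[G\chi]|\le C\|\nn_{(0,\ell)}G\|_2+\vv\|G\|_2,\qquad G\in\FC_\ell.$$
\end{lem}

\begin{proof}
Otherwise there are $G_j$, not depending on $\gg_0$, with $\|G_j\|_2\le1$, $\|\nn_{(0,\ell)}G_j\|_2\to0$ and $\E_x[G_j\chi]\ge\vv$. Passing to convex combinations, we may assume $G_j\to G$ in $L^2$. It suffices to show that $G$ is a function of $\gg_\ell$. For this we compose with $\arctan$, so that all these functions are uniformly bounded. Along a subsequence, for a.e.\ $y$,
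\begin{equation}\label{ae}
\bP^\ell_{x,y}\big(|G_j-G|+|\nn_{(0,\ell)}G_j|\big)\to0.
\end{equation}

For small $\dd>0$, Proposition \ref{PB} with $n=1$, applied to the metric multiplied by $1/\dd$, gives kernels $\bQ^\dd_{x,z}$ on paths of duration $\dd$. For a path $\omega$ on $[\dd,\ell]$ from $z$ to $y$, put $\tilde G_j(\omega)=\bQ^\dd_{x,z}(G_j(\cdot,\omega))$, and define $\tilde G$ in the same way. Read $\omega$ backwards as a Brownian path from $y$, and let $a_j$ be a median of $\tilde G_j$. By (i), (ii) and (\ref{ae}), both $\tilde G_j-\tilde G$ and $|\nn\tilde G_j|$ tend to $0$ in $L^1(\P_y)$ on each set $\{\rr(x,z)\le R\}$. Apply (\ref{Ch}) to $(\tilde G_j-a_j)^\pm\min\{1,(R-\rr(x,z))^+\}$, and let $j\to\infty$ and then $R\to\infty$. We find that $\tilde G_j-a_j\to0$ in probability. Hence $\tilde G=a^\dd(\gg_\ell)$ for some function $a^\dd$ bounded by $\|G\|_\infty$.

Let $\nu_\dd$ be the average of $\bQ^\dd_{x,z}\otimes\P_z$ over $z\in B(x,\sqrt\dd)$. By (i), $\nu_\dd\le C\P_x$ uniformly in $\dd$. For each $s>0$, $\nu_\dd\to\P_x$ in total variation on $\si(\gg_t:t\ge s)$. So $\nu_\dd(\Phi)\to\E_x\Phi$ for all bounded measurable $\Phi$. If $\chi'$ is a bounded function of $\gg_{[s,\ell]}$ with $\E_x(\chi'|\gg_\ell)=0$, then
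$$\E_x[G\chi']=\lim_{\dd\to0}\nu_\dd(G\chi')=\lim_{\dd\to0}\nu_\dd(a^\dd(\gg_\ell)\chi')=\lim_{\dd\to0}\E_x[a^\dd(\gg_\ell)\chi']=0.$$
Such $\chi'$ are dense in the orthogonal complement of the functions of $\gg_\ell$.
\end{proof}

\subsection{Moving a deck transformation along the path}

Since $\Gamma$ is abelian, $\rr(x,gx)$ is bounded in $x$ for each $g\in\Gamma$. By the Gaussian upper bound there is $c_1>0$, independent of $g$, such that
\begin{equation}\label{Ga}
p_1(gx,y)+p_2(gx,y)\le C_g\e^{-4c_1\rr(x,y)^2}.
\end{equation}
Take $c_2$ from Lemma \ref{LW}, fix $n$ with $C_*/n\le c_2$, and define the probability measure
$$\P_x^g=\int_Mp_1(gx,y)\,\bQ^n_{x,y}\otimes\P_y\,dy.$$
By (\ref{Ga}) and Proposition \ref{PB}(i), $\P^g_x=\psi^g\P_x$ with an $\F_n$-measurable density $\psi^g\le C_g$.

\begin{prp}\label{PF}
$|\P^g_x(F)-\E_xF|\le C_g\E_x|\nn F|$ for all $x\in M$, $T>0$ and $F\in\FC_T$.
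\end{prp}

\begin{proof}
Consider the measures
$$J_1=\int p_1(gx,z)\,\bQ^n_{x,z}\otimes\bP^1_{z,y}\,dz,\qquad
J_2=\int p_1(gz,y)\,\bP^1_{x,z}\otimes\bQ^n_{z,y}\,dz.$$
Since $g$ is an isometry, both have mass $p_2(gx,y)$. We claim that
\begin{equation}\label{J}
|J_1(F)-J_2(F)|\le C_g\bP^{n+1}_{x,y}(|\nn F|),\qquad F\in\FC_{n+1}.
\end{equation}
For a path $\omega$ on $[n,n+1]$ from $z$ to $y$, let $G(\omega)=\bQ^n_{x,z}(F(\cdot,\omega))$. Time reversal identifies $\int\bP^1_{z,y}dz$ with $\P_y$. By Proposition \ref{PB}(i),(ii) and the choice of $n$,
$$\E_y\big[|\nn G|\e^{-c_2\rr(x,z)^2}\big]\le C\,\bP^{n+1}_{x,y}(|\nn F|).$$
The measures $p_1(gx,z)\P_y(d\omega)$ and $p_2(gx,y)\nu'(d\omega)$ have equal masses, and by (\ref{Ga}) both are at most $C_g\e^{-c_1\rr(x,z)^2}\P_y(d\omega)$. So Lemma \ref{LW} gives
$$|J_1(F)-p_2(gx,y)(\bQ^n_{x,\cdot}\otimes\nu')(F)|\le C_g\bP^{n+1}_{x,y}(|\nn F|).$$
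Exchanging the roles of the two ends gives the same estimate for $J_2$ and $\nu''\otimes\bQ^n_{\cdot,y}$. Now (\ref{J}) follows from Proposition \ref{PB}(iii) and (\ref{Ga}).

Let $\P_x^{g,j}$ be the law of the path which follows $\P_x$ up to time $j$ and $\P^g_{\gg_j}$ afterwards. Applying (\ref{J}) on $[j,j+n+1]$, with the rest of the path frozen, we obtain
$$|\P_x^{g,j}(F)-\P_x^{g,j+1}(F)|\le C_g\E_x|\nn_{[j,j+n+1]}F|.$$
For $j\ge T$ we have $\P_x^{g,j}(F)=\E_xF$. It remains to sum over $j\ge0$.
\end{proof}

\subsection{The gradient estimate}

\begin{prp}\label{PG}
There is $\Lambda$ such that $|\nn_x\E_xF|\le\Lambda\|\nn F\|_{L^2(\P_x)}$ for all $x\in M$, $T>0$ and $F\in\FC_T$.
\end{prp}

\begin{proof}
Let $\Lambda_T$ be the best constant for a given $T$; it is finite by (\ref{Bi}). For $F\in\FC_T$ let $G_t=\E_x(F|\F_t)\in\FC_t$, and let $\pp G_t$ be its gradient in the variable $\gg_t$. By the Markov property,
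\begin{equation}\label{Gt}
\|\nn_{[0,t)}G_t\|_2\le\|\nn F\|_2,\qquad\|\pp G_t\|_2\le\Lambda_T\|\nn F\|_2.
\end{equation}

(a) We first show that for each $x$ and $\vv>0$ there is a finite $A$ such that
\begin{equation}\label{rec}
|\nn_x\E_xF|\le(A+2\vv\Lambda_T)\|\nn F\|_{L^2(\P_x)}\qquad\text{for all }T>0,\ F\in\FC_T.
\end{equation}
By (\ref{Bi}), it suffices to prove such a bound, with arbitrary $\vv$, for $\E_x[F\beta(v)]$ with a fixed unit vector $v$. We split $\beta(v)$ into three terms.

For $\ell>n+1$ let $q(z)=\nn_vp_{\ell-1}(\cdot,z)(x)$, so that $\E_x[\beta(v)f(\gg_\ell)]=\int qP_1f$. The function $\bar q=\sum_gq\circ g$ is a derivative of the heat kernel of the compact manifold $N$. Thus $|\bar q|\le C\e^{-c\ell}$ and $\int_{\mathscr D}\bar q=0$. Solving a Neumann problem in a fixed bounded smooth domain $O\supset\mathscr D$, we get a vector field $V$, vanishing outside $O$, with
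$$\int\<V,\nn f\>=\int_{\mathscr D}\bar qf\quad\text{for all smooth }f,\qquad\int|V|^2\le C\e^{-2c\ell}.$$
On $O$ we have the standard lower bound $p_{\ell-1}(x,\cdot)\ge c\ell^{-k/2}$ \cite{VSC}. Hence we can fix $\ell$ so large that $Y=V/p_{\ell-1}(x,\cdot)$ satisfies $\E_x|Y(\gg_{\ell-1})|^2\le\vv^2$. Let $\psi_1=\beta(Y(\gg_0))\circ\theta_{\ell-1}$. By (\ref{Bi}) and (\ref{Gt}),
\begin{equation}\label{psi1}
|\E_x[F\psi_1]|\le(C+\vv\Lambda_T)\|\nn F\|_2,\qquad\E_x[\psi_1f(\gg_\ell)]=\int_{\mathscr D}\bar qP_1f.
\end{equation}

Next, let $m=\ell-n$, and for a finite set $\Sigma\subset\Gamma$ let
$$\psi_2=\sum_{g\in\Sigma}\frac{q(g\gg_m)1_{\mathscr D}(\gg_m)}{p_m(x,\gg_m)}\,(\psi^g-\psi^{\rm id})\circ\theta_m.$$
By Proposition \ref{PF} and the Markov property, $|\E_x[F\psi_2]|\le C_\Sigma\|\nn F\|_2$. Moreover,
$$\E_x[\psi_2f(\gg_\ell)]=\sum_{g\in\Sigma}\int_{\mathscr D}q(gz)\{P_1f(gz)-P_1f(z)\}\,dz.$$

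The remainder $\chi=\beta(v)-\psi_1-\psi_2$ has mean zero, and $\E_x[\chi f(\gg_\ell)]=\int q_\Sigma P_1f$ with
$$q_\Sigma=q1_{M\setminus\Sigma\mathscr D}-1_{\mathscr D}\sum_{g\notin\Sigma}q\circ g.$$
Since $\int q^2/p_{\ell-1}(x,\cdot)\le\E_x\beta(v)^2$ and $q$ has Gaussian decay,
$$\|\E_x(\chi|\gg_\ell)\|_2^2\le\int q_\Sigma^2/p_{\ell-1}(x,\cdot)\to0\qquad\text{as }\Sigma\uparrow\Gamma.$$
Given $\vv'>0$, fix $\Sigma$ with $\|\E_x(\chi|\gg_\ell)\|_2\le\vv'$. Apply Lemma \ref{LI} to $\chi-\E_x(\chi|\gg_\ell)$ and $G_\ell-\E_xF$. Using (\ref{cov}) and (\ref{Gt}), we get
$$|\E_x[F\chi]|\le C\|\nn F\|_2+2\vv'\Var(G_\ell)^{1/2}\le\{C+2\vv'C_\ell(1+\Lambda_T)\}\|\nn F\|_2,$$
where $C_\ell$ depends only on $\ell$. Taking $\vv'=\vv/(2C_\ell)$ and adding the three estimates proves (\ref{rec}).

(b) Fix $\vv=\e^{-K/2}/6$. The sets $S_A$ of points $x$ at which (\ref{rec}) holds are closed and $\Gamma$-invariant, and they increase to $M$ as $A\to\infty$. As the heat kernel of $N$ at time $1$ is bounded, there is $A$ with $\sup_x\P_x(\gg_1\notin S_A)\le\vv^2$. Apply (\ref{Bi}) to $G_1$, and estimate $\pp G_1$ by (\ref{rec}) on $\{\gg_1\in S_A\}$ and by (\ref{Gt}) on the complement. This gives
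$$\Lambda_T\le\e^{K/2}(1+A+3\vv\Lambda_T)=\e^{K/2}(1+A)+\Lambda_T/2.$$
Hence $\Lambda_T$ is bounded in $T$.
\end{proof}

\section{From the Poincar\'e inequality to the fundamental group}

In this section $\Gamma$ is arbitrary, and we assume:

\medskip\noindent
$(P)$\quad There are $o\in M$, $\kappa>0$ and a sequence of times $T\to\infty$ for which
$$\Var_{\P_o}(F)\le\kappa T\,\E_o|\nn F|^2$$
holds for all bounded $d_\infty$-Lipschitz functions $F$ of $\gg_{[0,T]}$.

\medskip\noindent
Here $|\nn F|$ is the local Lipschitz constant. By a cut-off, the inequality extends to $F$ which are Lipschitz on bounded sets and for which $F$ and $|\nn F|$ grow polynomially in $\sup_{t\le T}\rr(o,\gg_t)$.

\begin{thm}\label{T3}
Under $(P)$, the group $\Gamma$ is virtually abelian.
\end{thm}

We may assume that $\Gamma$ is infinite. Let $\fint$ denote the average over $\mathscr D$. For an orthogonal representation $\pi$ of $\Gamma$ on a real separable Hilbert space $\H$, let $L^2(\pi)$ be the space of equivariant maps $v:M\to\H$ with $\|v\|^2=\fint|v|^2<\infty$. The operator $H=-\frac12\Delta$ is self-adjoint on it, and $\e^{-tH}=P_t$. The \emph{spectrum} of $v$ is the support of its spectral measure. We identify $\H\otimes\H'$ with the Hilbert--Schmidt operators $\H'\to\H$.

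A \emph{harmonic map} is a map $u:M\to\H$ such that $\Delta u=0$ and $du$ is equivariant. As $M$ is simply connected, these $du$ are exactly the closed and coclosed equivariant $1$-forms. Interior elliptic estimates, applied to each coordinate, show the following. If $v$ is a harmonic map or has spectrum in $[0,1]$, then $dv$ and each of its derivatives are bounded by $C\|dv\|$; in the second case also $\|v\|_\infty\le C\|v\|$. The constants do not depend on the representation.

For maps $u$ and $v$ associated with representations $\pi$ and $\pi'$, we denote by $\si_{u,v}$ the spectral measure of $du\,dv^*\in L^2(\pi\otimes\pi')$.

\subsection{A stationary vector field}

Let $\E$ refer to the two-sided Brownian motion $(\gg_t)_{t\in\R}$ with $\gg_0$ uniform in $\mathscr D$. All $\Gamma$-invariant functionals of it are stationary. Let $\L(\pi)$ be the Hilbert space of square integrable functionals with values in ${\rm Hom}(T_{\gg_0}M,\H)$, extended to all paths by equivariance. A $1$-form $\alpha$ is identified with $\alpha(\gg_0)\in\L(\pi)$. Let $\G(\pi)\subset\L(\pi)$ be the closed linear span of the elements
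\begin{equation}\label{grad}
d_x\phi(\gg_0,\gg_t)+d_y\phi(\gg_{-t},\gg_0),\qquad t>0,
\end{equation}
where $\phi(x,y)\in\H$ is smooth and equivariant, and $|\phi|+|d\phi|\le C(1+\rr(x,y))$.

\begin{lem}\label{L1}
{\rm(i)} $\sup_{|f|\le1}\|\nn P_tf\|_\infty\to0$ as $t\to\infty$.

{\rm(ii)} For every harmonic map $u$ there is $W\in\L(\pi)$, orthogonal to $\G(\pi)$, such that $\<W-du,\alpha_j\>\to0$ for every bounded sequence of equivariant $1$-forms with $\|d\alpha_j\|+\|d^*\alpha_j\|\to0$.
\end{lem}

\begin{proof}
(i) Let $h$ be a bounded solution of $\pp_th+\frac12\Delta h=0$ on $(0,\infty)\times M$. Then $F=\frac2T\int_{T/2}^Th(t,\gg_t)dt$ converges in $L^2(\P_o)$ to the limit of the martingale $h(t,\gg_t)$, while
$$T\E_o|\nn F|^2\le2\E_o\int_{T/2}^\infty|\nn h|^2(t,\gg_t)\,dt\to0.$$
By $(P)$ this limit is constant, and so is $h$. If (i) failed, there would be $t_j\to\infty$, $|f_j|\le1$ and $x_j\in\mathscr D$ with $|\nn P_{t_j}f_j|(x_j)\ge c$. A subsequence of $P_{t_j+1-t}f_j$ would then converge locally smoothly to a non-constant $h$.

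(ii) Let $v$ be a harmonic map for $\pi$, and let $G$ be a finite sum of elements (\ref{grad}) given by $(\phi_i,t_i)$. With $t_*=\max t_i$, put
$$F=\int_0^{T-t_*}\Big\{v(\gg_s)+\sum_i\phi_i(\gg_s,\gg_{s+t_i})\Big\}ds.$$
The terms $\phi_i$ contribute $O(T)$ in $L^2$. Since $v(\gg_s)$ is a martingale and the Brownian motion on $N$ converges to equilibrium, $\E_o|F-\E_oF|^2=\frac13T^3\|dv\|^2+o(T^3)$. The differential of $F$ has a density $D_sF$ with respect to $ds$. It is bounded in $L^2$, and equals $(dv+G)\circ\theta_s$ for $t_*\le s\le T-t_*$. Applying $(P)$ to each coordinate of $F$, we get
$$\E_o|F-\E_oF|^2\le\kappa T^2\int_0^T\E_o|D_sF|^2ds=\kappa T^3\|dv+G\|^2+o(T^3).$$
Thus $\|dv\|^2\le3\kappa\|dv+G\|^2$. So the linear functional $dv+G\mapsto\<du,dv\>$ is well defined and bounded, and is represented by some $W\in\L(\pi)$. Then $W\perp\G(\pi)$, and $W-du$ is orthogonal to all closed and coclosed forms. Every weak limit point of $(\alpha_j)$ is such a form.
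\end{proof}

Fix $u$ and $W$, and put $\dd(S)=\|W-\E(W|\gg_{[-S,S]})\|$, which tends to $0$ as $S\to\infty$. Let $d\check B_t$ be the It\^o differential of $t\mapsto\gg_{-t}$. Let $v$ be either a harmonic map for $\pi'$, in which case we set $\ll=0$, or an element of $L^2(\pi')$ with spectrum in $[0,1]$, in which case $\ll\ge0$ is arbitrary. For a family $A_t\in L^2(\pi\otimes\pi')$ define two elements of $\L(\pi)$:
$$I^+(A)=\int_0^\infty\nn A_t(\gg_0)\,dv(dB_t),\qquad
I^-(A)=\Big(\int_0^\infty\nn_{d\check B_t}A_t(\gg_{-t})\Big)dv(\gg_0).$$
By It\^o's isometry and stationarity, with summation over an orthonormal frame understood,
\begin{equation}\label{iso}
\|I^\pm(A)\|^2=\int_0^\infty\!\!\fint\tr\big(\nn A_t\,P_t(dv\,dv^*)\,\nn A_t^*\big)dt\le C\|dv\|^2\int_0^\infty\|\nn A_t\|^2dt.
\end{equation}
By the martingale property,
\begin{equation}\label{tail}
|\<W,I^\pm(A)\>|\le\dd(S)\|I^\pm(A)\|\qquad\text{if }A_t=0\text{ for }t<S.
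\end{equation}

\begin{lem}\label{L2}
Let $A_t$ be smooth, and let it decay exponentially in $t$ together with its derivatives. With $r=Hv-\ll v$, the element
$$I^+(A)-\int_0^\infty\nn A_t(\gg_0)r(\gg_t)\,dt+\Big\{\int_0^\infty(\ll A_t-\pp_tA_t)(\gg_{-t})\,dt-A_0(\gg_0)\Big\}dv(\gg_0)$$
belongs to $\G(\pi)$, and so is orthogonal to $W$.
\end{lem}

\begin{proof}
Integrate (\ref{grad}) over $t>0$ with $\phi_t(x,y)=(\ll A_t-\pp_tA_t)(x)\{v(y)-\e^{-\ll t}v(x)\}$. Differentiating $v$ gives the last term. The process $\zeta_t=v(\gg_t)-\e^{-\ll t}v(\gg_0)$ satisfies $d\zeta_t+\ll\zeta_tdt=dv(dB_t)-r(\gg_t)dt$. So differentiating $A$ and integrating by parts in $t$ gives the first two terms.
\end{proof}

\subsection{Covariances of harmonic maps}

The next result shows that the representation of a non-constant harmonic map is not weakly mixing. In the language of \cite{Sh}, $\Gamma$ has property $H_{\rm FD}$.

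\begin{prp}\label{PA}
$\si_{u,u}(\{0\})>0$ for every non-constant harmonic map $u$.
\end{prp}

\begin{proof}
Let $\|du\|=1$ and $Q_t=P_t(du\,du^*)$. Then $Q_t\ge0$ and $\fint\tr Q_t=1$. Suppose that $\si_{u,u}(\{0\})=0$, that is, $\|Q_t\|\to0$. We shall see that this spreading of $Q_t$ dissipates a fixed amount of energy after any given time, whereas Lemma \ref{L2} makes the late dissipation small. All operator fields below are equivariant and symmetric, and $C$ depends only on $M$.

(a) \emph{Covariances.} For $X\in\L(\pi)$, the martingale $X^t=\E(X|\gg_{[-t,\infty)})$ has the form $X^0+\int_0^t\xi^X_s\,d\check B_s$. Call $X$ \emph{regular} if $X$ and $\xi^X$ are bounded. Regular elements are dense, by truncating $\xi^X$ and stopping. Suppose that $X,Y$ are both regular, or that $Y=du$. Define the field $C_t(X,Y)$ by
$$\<C_t(X,Y),A\>=\E\<X^t,A(\gg_{-t})Y^t\>.$$
It is the symmetric part of the conditional expectation of $(X^tY^{t*})\circ\theta_t$ given $\gg_0$. In particular, $C_t(X,X)\ge0$, $\fint\tr C_t(X,X)\le\|X\|^2$ and $C_t(du,du)=Q_t$. By It\^o's formula, $C_t=C_t(X,Y)$ is a weak solution of
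\begin{equation}\label{heat}
\<\pp_tC_t+HC_t,A\>=\E\big\{\<\xi^X_t,\nn A\,Y^t\>+\<X^t,\nn A\,\xi^Y_t\>+\<\xi_t^X,A\xi_t^Y\>\big\},
\end{equation}
where $A$ and $\nn A$ are evaluated at $\gg_{-t}$. The right side defines an element of $L^2_{\rm loc}(dt;W^{-1,2})$. Hence $C_t$ lies in $L^2_{\rm loc}(dt;W^{1,2})$, with time derivative in $L^2_{\rm loc}(dt;W^{-1,2})$. The usual energy estimate gives
\begin{equation}\label{en}
\int_0^\infty\|\nn C_t(X,du)\|^2dt\le C\|X\|^2.
\end{equation}

Put $\mu_t=C_t(W,du)$, and let $A_t$ be smooth and compactly supported in $t\in(S,T)$. By It\^o's formula for $A_t(\gg_{-t})$, the element in Lemma \ref{L2}, with $v=u$, equals $I^+(A)+I^-(A)-\int HA_t(\gg_{-t})du(\gg_0)\,dt$. So (\ref{iso}) and (\ref{tail}) give
\begin{equation}\label{ell}
\Big|\int_S^T\<\nn\mu_t,\nn A_t\>dt\Big|\le4\dd(S)\Big(\int_S^T\!\!\fint\tr(\nn A_t\,Q_t\,\nn A_t)\,dt\Big)^{1/2}.
\end{equation}
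By density this holds for all $A\in L^2((S,T);W^{1,2})$.

(b) \emph{Decomposition of $\mu_t$.} We claim that $\nu_S=C_S(W-du,du)$ satisfies $\fint\tr|\nu_S|\to0$ as $S\to\infty$. Indeed,
$$\fint\tr|\nu_S|=\E\<W-du,A(\gg_{-S})du(\gg_0)\>,\qquad A={\rm sign}\,\nu_S,\quad\|A\|_{\rm op}\le1.$$
Fix $s>0$. Up to an error $2\dd(s)$, the Markov property allows us to replace $A(\gg_{-S})$ by $P_{S-s}A(\gg_{-s})$. By Lemma \ref{L1}(i), applied to matrix coefficients, $\|\nn P_{S-s}A\|_{\rm op}\to0$ uniformly as $S\to\infty$. So we may further replace $\gg_{-s}$ by $\gg_0$, and Lemma \ref{L1}(ii) applies to the forms $(P_{S-s}A)du$. Letting $s\to\infty$ proves the claim.

Let $\vv\in(0,1)$. Fix $S$ with $\dd(S)\le\vv$ and $\fint\tr|\nu_S|\le\vv$. For $b\in(0,1)$ and fields $Z\ge0$, let
$$\Phi(Z)=\fint\tr\{Z-b\log(1+Z/b)\}.$$
Then $\Phi(Z)\le\Phi(Z+Z')\le\Phi(Z)+\fint\tr Z'$ for $Z'\ge0$, and $0\le\Phi(Z)\le\|Z\|^2/(2b)$. Fix first $b$ and then $T>S$ such that
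\begin{equation}\label{bT}
\Phi(Q_S)\ge\tfrac34,\qquad\Phi(Q_T)\le\tfrac14.
\end{equation}
Write $W-W^S=Y+Y'$ with $Y$ regular and $\|Y'\|\le\vv\sqrt b$. Then $X_\pm=\frac12(\vv^{-1/2}Y\pm\vv^{1/2}du)$ satisfy $\|X_\pm\|^2\le C\vv$. For $t\ge S$ put
$$Z^1_t=P_{t-S}\nu_S^+,\quad Z^2_t=P_{t-S}\nu_S^-,\quad Z^3_t=C_t(X_+,X_+),\quad Z^4_t=C_t(X_-,X_-).$$
These fields are non-negative, and $\fint\tr Z^i_t\le C\vv$. With $\bar Z=Q+Z^1+Z^2+Z^3+Z^4$, we have
\begin{equation}\label{dec}
\bar Z_t=\mu_t+2Z^2_t+2Z^4_t-C_t(Y',du).
\end{equation}

(c) \emph{Dissipation.} For $Z\ge0$ let $R=(Z+b)^{-1}$, and define
$$(U,V)_Z=b\fint\tr(RURV),\qquad e(Z)=(\nn Z,\nn Z)_Z.$$
The form $(U,U)_Z$ is non-negative, is at most $\|U\|^2/b$, and decreases when $Z$ increases. The gradient of the convex functional $\Phi$ is $\Phi'(Z)=1-bR$. It is Lipschitz in $Z$, and $\nn\Phi'(Z)=bR\,\nn Z\,R$. Since $RZR\le R$ and $bR\le1$,
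\begin{equation}\label{key}
\<U,\nn\Phi'(Z)\>=(U,\nn Z)_Z,\qquad\fint\tr\big(\nn\Phi'(Z)\,Z\,\nn\Phi'(Z)\big)\le e(Z).
\end{equation}

Let $\xi(t)^2=\E|\xi_t^{X_+}|^2+\E|\xi^{X_-}_t|^2$, so that $\int\xi^2dt\le C\vv$. Let $Z$ be one of $Z^1,\dots,Z^4,\bar Z$. It is a sum of non-negative solutions of the heat equation and of (\ref{heat}) with $X=Y=X_\pm$. We test these equations with $\Phi'(Z)$, as the regularity in (a) permits. By (\ref{key}), Cauchy--Schwarz and $0\le\Phi'\le1$,
$$\Big|\frac d{dt}\Phi(Z_t)+\frac12e(Z_t)\Big|\le2\xi\sqrt{e(Z_t)}+\xi^2\le\frac14e(Z_t)+5\xi^2.$$
Integrating and using (\ref{bT}), we find
\begin{equation}\label{diss}
\int_S^Te(Z^i_t)\,dt\le C\vv,\qquad E:=\int_S^Te(\bar Z_t)\,dt\ge\frac12-C\vv.
\end{equation}

On the other hand, we insert (\ref{dec}) into the first argument of $E=\int(\nn\bar Z,\nn\bar Z)_{\bar Z}\,dt$. By (\ref{ell}) with $A=\Phi'(\bar Z)$, (\ref{key}) and $Q\le\bar Z$, the term with $\mu$ is at most $4\vv\sqrt E$. Since $Z^i\le\bar Z$, we have $(\nn Z^i,\nn Z^i)_{\bar Z}\le e(Z^i)$, so the terms with $Z^2$ and $Z^4$ are at most $C\sqrt{\vv E}$. By (\ref{en}) the last term is at most $C\vv\sqrt E$. Thus $E\le C\vv$, which contradicts (\ref{diss}) for small $\vv$.
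\end{proof}

\subsection{Low frequencies}

\begin{lem}\label{L3}
Let $u$ be a harmonic map and $\vv,\eta\in(0,1)$. There are $\ll_0,\eta'\in(0,\eta/2]$ such that, for every representation $\pi'$,
$$\si_{u,v}\big(((1+\eta)\ll,\ll_0]\big)\le\vv\|dv\|^2$$
holds if $\ll=0$ and $v$ is a harmonic map, and also if $0<\ll\le\ll_0$ and $v$ has spectrum in $[(1-\eta')\ll,\ll]$.
\end{lem}

\begin{proof}
Let $\|dv\|=1$, and let $A'\in L^2(\pi\otimes\pi')$ be a unit vector with spectrum in a compact subset of $((1+\eta)\ll,\ll_0]$. We have to show that $\<du\,dv^*,A'\>=\<du,A'dv\>$ is uniformly small. The form $\alpha=A'dv$ satisfies $\|\alpha\|\le C$ and $\|d\alpha\|+\|d^*\alpha\|\le C\sqrt{\ll_0}$. By Lemma \ref{L1}(ii), it therefore suffices to treat $\<W,A'dv\>$.

Put
$$A_t=\e^{-t(H-\ll)}\frac{2H-\ll}{H-\ll}A',\qquad U_t=\frac H{2H-\ll}A_t.$$
Then $\ll A-\pp_tA=HA=-(\pp_t-H)U$ and $A_0-U_0=A'$. By Lemma \ref{L2} and It\^o's formula for $U_t(\gg_{-t})$,
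$$\<W,A'dv\>=\Big\<W,\ I^+(A)+I^-(U)-\int_0^\infty\nn A_t(\gg_0)r(\gg_t)\,dt\Big\>.$$
On the spectrum of $A'$ we have $H-\ll\ge\eta H/2$. The spectral theorem gives $\|\nn U_t\|\le\|\nn A_t\|$ and
$$\|\nn A_t\|^2\le C_\eta\ll_0,\qquad\int_0^\infty\|\nn A_t\|^2dt\le C_\eta,\qquad\|\nn A_t\|\le C_\eta t^{-1/2}\e^{-\eta\ll t/4}.$$
Moreover, $r=0$ if $\ll=0$, and $\|r\|_\infty\le C\eta'\ll\|v\|\le C\eta'\sqrt\ll$ otherwise. Splitting the stochastic integrals at a time $S$ and using (\ref{iso}) and (\ref{tail}), we obtain
$$|\<W,A'dv\>|\le C_\eta\big\{\|W\|\sqrt{S\ll_0}+\dd(S)+\|W\|\eta'\big\}.$$
It remains to take $S$ large, and then $\ll_0$ and $\eta'$ small.
\end{proof}

\begin{prp}\label{PU}
There exist a harmonic map $u$ and $c_0>0$ such that
\begin{equation}\label{univ}
\si_{u,v}(\{0\})\ge c_0\|dv\|^2\qquad\text{for all harmonic maps }v.
\end{equation}
For any such pair $(u,c_0)$ and any $\vv,\eta\in(0,1)$, there are $\ll_1>0$ and $\eta'\in(0,\eta/2]$ such that
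\begin{equation}\label{low}
\si_{u,v}([0,(1+\eta)\ll])\ge(c_0-2\vv)\|dv\|^2
\end{equation}
whenever $0<\ll\le\ll_1$ and $v$ has spectrum in $[(1-\eta')\ll,\ll]$.
\end{prp}

\begin{proof}
With the $\Gamma$-invariant kernel $k_v(x,y)=dv(x)^*dv(y)$, we have
\begin{equation}\label{Lap}
\int\e^{-t\ll}\si_{u,v}(d\ll)=\fint\int_Mp_t(x,y)\<k_u(x,y),k_v(x,y)\>\,dy\,dx.
\end{equation}
Let $\|dv_j\|=1$, where the $v_j$ are harmonic maps, or have spectra shrinking to $0$, for arbitrary representations. By the elliptic estimates, a subsequence of $k_{v_j}$ converges boundedly and locally smoothly. The limit is an invariant positive definite kernel. By the GNS construction it equals $\alpha(x)^*\alpha(y)$ for a smooth equivariant form $\alpha$ in some representation. The quantities $|\alpha|,|d\alpha|,|d^*\alpha|$ can be read off from the kernel, so $\alpha=dv$ for a harmonic map $v$ with $\|dv\|=1$. By (\ref{Lap}), $\si_{u,v_j}\to\si_{u,v}$ weakly along the subsequence, for every harmonic map $u$.

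In particular, the set $\mathscr K$ of kernels of harmonic maps with $\|dv\|=1$ is compact. By Lemma \ref{L3} with $\ll=0$, for each $u$ the function $k_v\mapsto\si_{u,v}(\{0\})$ is lower semicontinuous on $\mathscr K$. By Proposition \ref{PA}, the open sets on which these functions are positive cover $\mathscr K$. The direct sum $u$ of the maps in a finite subcover satisfies (\ref{univ}).

Now take $\ll_0,\eta'$ from Lemma \ref{L3}. By the compactness just proved, there is $\ll_1\le\ll_0$ such that $\si_{u,v}([0,\ll_0])\ge(c_0-\vv)\|dv\|^2$ for all $v$ with spectrum in $[0,\ll_1]$. Together with Lemma \ref{L3}, this gives (\ref{low}).
\end{proof}

\subsection{Decay of the heat kernel}

Write $\tau(T)=\fint p_T(x,x)=\int\e^{-T\ll}\omega(d\ll)$, where the support of $\omega$ is the spectrum of $H$ on $L^2(M)$. By Lemma \ref{L1}(i), bounded harmonic functions on $M$ are constant. So $\Gamma$ is amenable \cite{LS}, and $0\in{\rm supp}\,\omega$ \cite{Br}.

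\begin{prp}\label{PH}
If $(u,c_0)$ satisfies {\rm(\ref{univ})}, then $\tau(T)\ge T^{-\|du\|^2/(2c_0)-o(1)}$ as $T\to\infty$.
\end{prp}

\begin{proof}
Since $u(\gg_t)$ is a martingale, It\^o's formula gives
$$\{u(y)-u(x)\}p_T(x,y)=\int_0^T\!\!\int_Mp_s(x,z)\,du\big(\nn_zp_{T-s}(z,y)\big)\,dz\,ds.$$
Differentiate in $y$ at $y=x$, take the inner product with $du(x)$, and average over $x$. (For $s$ near $T$, integration by parts in $z$ justifies the differentiation.) The map $v_t(x)=p_{t/2}(x,\cdot)\in L^2(M)$ is equivariant, has spectral measure $\e^{-t\ll}\omega(d\ll)$, and satisfies $k_{v_t}=d_xd_yp_t$. By (\ref{Lap}) we obtain the sum rule
\begin{equation}\label{sum}
\fint|du|^2(x)\,p_T(x,x)=\int_0^Tds\int\e^{-s\ll}\si_{u,v_{T-s}}(d\ll).
\end{equation}
As $0\in{\rm supp}\,\omega$, all positive moments of $\e^{-T\ll}\omega(d\ll)/\tau(T)$ tend to $0$. By elliptic estimates, $\|dv_T\|_\infty=o(\|v_T\|)$. Since $p_T(x,x)=|v_T(x)|^2$, the left side of (\ref{sum}) is $(\|du\|^2+o(1))\tau(T)$.

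Take $\ll_1,\eta'$ from Proposition \ref{PU}, and divide $(0,\ll_1]$ into intervals of the form $I=((1-\eta')\ll_I,\ll_I]$. The maps $1_I(H)v_t$ take their values in the mutually orthogonal $\Gamma$-invariant subspaces $1_I(H)L^2(M)$. So $\si_{u,v_t}\ge\sum_I\si_{u,1_I(H)v_t}$. Also $(1+\eta)\ll_I\le(1+3\eta)\ll$ for $\ll\in I$. By (\ref{low}), the right side of (\ref{sum}) is at least
$$(c_0-2\vv)\int_{(0,\ll_1]}\int_0^T2\ll\,\e^{-3\eta\ll s}\,ds\ \e^{-T\ll}\omega(d\ll).$$
Let $m_T$ be the law of $T\ll$ under $\e^{-T\ll}\omega(d\ll)/\tau(T)$. The mass of $\{\ll>\ll_1\}$ tends to $0$, and $\vv$ is arbitrary. Hence
\begin{equation}\label{mT}
\limsup_{T\to\infty}\int\frac{1-\e^{-3\eta r}}{3\eta}\,m_T(dr)\le\frac{\|du\|^2}{2c_0},\qquad\eta\in(0,1).
\end{equation}

For one small $\eta$, this implies $m_T([0,1/\eta])\ge\frac12$ for large $T$. So $\tau(2T)/\tau(T)=\int\e^{-r}dm_T$ is bounded away from $0$, and $\int\e^{r/2}dm_T=\tau(T/2)/\tau(T)$ is bounded. We may therefore let $\eta\to0$ in (\ref{mT}). Since $\int r\,dm_T=-T\tau'(T)/\tau(T)$, the result follows by integration in $T$.
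\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If the balls of radius $r\ge1$ in $\Gamma$ have at least $cr^D$ elements, then $\tau(T)\le CT^{-D/2}$ for $T\ge1$, by Varopoulos' theorem \cite{VSC}. So Proposition \ref{PH} shows that these balls have polynomial size along a sequence of radii. By Gromov's theorem \cite{Gr}, in the form given in \cite{DW}, $\Gamma$ is virtually nilpotent. Since $(P)$ only concerns $M$, we may pass to a finite cover of $N$ and assume that $\Gamma$ is nilpotent and torsion-free.

Let $v$ be a harmonic map for a representation $\pi'$ without invariant vectors. We recall why $v$ is constant (cf.\ \cite{Sh}). Suppose that $v$ is invariant under the $j$-th term of the upper central series, as is trivially true for $j=0$. For $g$ in the next term, $v\circ g-v$ belongs to $L^2(\pi')$ and is harmonic. It is thus a constant invariant vector, and so vanishes. By induction $v$ is $\Gamma$-invariant, and hence constant.

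Therefore, for every harmonic map $v$, the form $dv$ is a vector-valued harmonic $1$-form on $N$. Let the components of $du$ be an orthonormal basis of the real harmonic $1$-forms on $N$. Then (\ref{univ}) holds with $c_0=1$, and $\|du\|^2=b_1(N)$. By Proposition \ref{PH}, the degree of growth $D$ of $\Gamma$ is at most $b_1(N)$. If $\Gamma_j$ is the lower central series, then $D=\sum_jj\,{\rm rank}(\Gamma_j/\Gamma_{j+1})$ by \cite{Ba}, while $b_1(N)={\rm rank}(\Gamma_1/\Gamma_2)$. So $\Gamma_2=[\Gamma,\Gamma]$ is finite, and hence trivial.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The implication $(1)\Rightarrow(2)$ follows by applying Proposition \ref{PG} to lifted functions, and $(4)\Rightarrow(5)$ is trivial.

(a) $(2)\Rightarrow(3)$. We use Kuwada's duality argument \cite{Ku}. For a finite set $I\subset(0,\infty)$, let $\nu_x$ be the law of $(\gg_t)_{t\in I}$ under $\P_x$, and equip $N^I$ with the maximum distance $d_I$. As $\nu_x$ has a smooth density, (2) extends to Lipschitz functions on $N^I$. For such a function $f$, let $f_s(z)=\inf_{z'}\{f(z')+d_I(z,z')^2/(2s)\}$. Then $\pp_sf_s\le-\frac12|\nn f_s|^2$ a.e. Along a minimal geodesic $(x_s)_{s\in[0,1]}$ from $x$ to $y$,
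$$\frac d{ds}\nu_{x_s}(f_s)\le\Lambda\rr(x,y)\,\nu_{x_s}(|\nn f_s|^2)^{1/2}-\frac12\nu_{x_s}(|\nn f_s|^2)\le\frac12\Lambda^2\rr(x,y)^2.$$
By Kantorovich duality, $W_{2,d_I}(\nu_x,\nu_y)\le\Lambda\rr(x,y)$. Extend an optimal coupling to a coupling of $\P_x$ and $\P_y$ by conditioning, and let $I$ increase to a dense subset of $(0,\infty)$. The couplings of $\P_x$ and $\P_y$ form a weakly compact set. By monotone convergence, any limit point satisfies (3).

(b) $(3)\Rightarrow(4)$. For $T\le1$ we use (\ref{FWW}). For $T>1$ we use a Markov tensorization, in the spirit of \cite{DGW}. Let $m=\lceil T\rceil$, $t_j=jT/m$ and $F_j=\mu(F|\F_{t_j})$. The numbers $h_j=\mu(F_j\log F_j)-\mu(F_{j-1}\log F_{j-1})$ are the averaged conditional entropies of the successive pieces of the path, and their sum is $\mu(F\log F)$.

Couple $F_{j-1}\mu$ and $F_j\mu$ as follows. The paths coincide up to time $t_{j-1}$. On $[t_{j-1},t_j]$ we couple their conditional laws optimally. After $t_j$ both are Brownian motions, which we again couple optimally. These couplings can be chosen measurably. By (\ref{FWW}) and (3),
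$$W_{2,d_\infty}^2(F_{j-1}\mu,F_j\mu)\le C(1+\Lambda^2)h_j.$$
The triangle and Cauchy--Schwarz inequalities give $C(o,T)\le C(1+\Lambda^2)m$.

(c) $(5)\Rightarrow(1)$. We linearize (\ref{T2}) as in \cite{OV}. Let $F$ be bounded and $L$-Lipschitz with $\mu(F)=0$. Put
$$L_r(\gg)=\sup_{0<d_\infty(\gg,\gg')\le r}\frac{|F(\gg)-F(\gg')|}{d_\infty(\gg,\gg')},\qquad W_\vv=W_{2,d_\infty}((1+\vv F)\mu,\mu).$$
An optimal coupling gives $\vv\mu(F^2)\le\mu(L_r^2)^{1/2}W_\vv+LW_\vv^2/r$. By (\ref{T2}), $W_\vv^2\le\frac12C(o,T)\vv^2\mu(F^2)+o(\vv^2)$. Letting $\vv\to0$ and then $r\to0$, we get
\begin{equation}\label{Po}
\Var_\mu(F)\le\tfrac12C(o,T)\,\mu(|\nn F|^2).
\end{equation}
Lifting to $M$ is a bijection between based paths. It preserves Wiener measure, and it preserves all $d_\infty$-distances smaller than the injectivity radius of $N$. So (\ref{Po}) holds on $M$ as well. Thus (5) implies $(P)$, and Theorem \ref{T3} gives (1).

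(d) For the last assertion we may assume that $\Gamma$ is infinite and virtually abelian. Then a finite cover of $N$ has a non-zero harmonic $1$-form, which lifts to $du$ for a Lipschitz harmonic function $u$ on $M$. Since $\Var(u(\gg_T))/T\to\|du\|^2>0$, it suffices to apply (\ref{Po}) to truncations of $u(\gg_T)$.\qed

\section{Appendix: construction of the bridges}

Here $\Gamma=\Z^k$. By the \emph{speed} of a curve we mean its Lipschitz constant. A family of curves $c_\si$ is \emph{$\ell$-Lipschitz} if $\sup_t\rr(c_\si(t),c_{\si'}(t))\le\ell|\si-\si'|$. We start from a variant of the semi-classical bridge of Elworthy and Truman \cite{ET}, confined to a moving ball.

\begin{lem}\label{A1}
To each curve $c:[0,1]\to M$ of speed at most $L$ one can associate a probability measure $Q_c\le C\e^{CL^2}\bP^1_{c(0),c(1)}$ with the following property. For $F\in\FC_1$ and any $\ell$-Lipschitz family of such curves, $\si\mapsto Q_{c_\si}(F)$ is Lipschitz, with local Lipschitz constant at most
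$$C\e^{CL^2}\ell\,\bP^1_{c_\si(0),c_\si(1)}(|\nn F|).$$
The constants depend only on $d$ and on bounds for the curvature and the injectivity radius.
\end{lem}

\begin{proof}
(a) Replacing $c(t)$ by $c(\min\{2t,1\})$, we assume that $c$ is constant on $[\frac12,1]$. Fix $r>0$ so small that balls of radius $3r$ are strongly convex, and that on each of them half the squared distance to the centre has Hessian at least $\frac12$. Put
$$s(t,z)=\tfrac12\rr(z,c(t))^2,\qquad\varphi=(1-2s/r^2)^+,\qquad h=\varphi^3h_0,\qquad h_0=\e^{-a(t)s+b(t)},$$
where $a(t)=C_0/(1-\e^{-C_0(1-t)})$, $b(t)=\frac d2\int_0^ta$, and $C_0\ge2K$ is large. Then $a'=a^2-C_0a$, $a\ge\max\{C_0,(1-t)^{-1}\}$ and $\e^{b}\le C(1-t)^{-d/2}$. By heat kernel comparison,
\begin{equation}\label{hp}
h(t,z)\le Cp_{1-t}(z,c(1)),\qquad\tfrac12\le t<1.
\end{equation}

Let $\mathcal L=\pp_t+\frac12\Delta$. On $\{\varphi>0\}$ we have $|\nn s|^2=2s$ and $\Delta s\le d+Cs$. Also $a|\pp_ts|\le CL$, because $c$ only moves before time $\frac12$. For large $C_0$ this gives $\mathcal Lh_0/h_0\ge-CL$. Next, $\<\nn\varphi,\nn h_0\>\ge0$ and
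$$\frac{\mathcal L\varphi^3}{\varphi^3}=\frac{3|\nn\varphi|^2}{\varphi^2}+\frac{3\mathcal L\varphi}\varphi\ge\frac{12}{r^2\varphi^2}-\frac{C(1+L)}\varphi.$$
Taking $r\le1$, we conclude that $\mathcal Lh/h\ge\varphi^{-2}-C(1+L^2)$.

Let $Q_c$ be the law of the diffusion with drift $\nn\log h$ starting from $c(0)$, and put $\mathscr A_t=\int_0^t\varphi^{-2}(t',\gg_{t'})dt'$. By Girsanov's theorem, if $\tau$ is a stopping time, bounded away from $1$, up to which $\varphi$ is bounded away from $0$, then
$$\frac{dQ_c}{d\P_{c(0)}}\Big|_{\F_\tau}=h(\tau,\gg_\tau)\exp\Big(-\int_0^\tau\frac{\mathcal Lh}h\,dt\Big)\le C\e^{CL^2}h(\tau,\gg_\tau)\e^{-\mathscr A_\tau}.$$
Since $h_0$ is bounded on $\{\varphi\le\frac12\}$, it follows that
\begin{equation}\label{exit}
Q_c\big(\inf_{t<1}\varphi(t,\gg_t)<\dd\big)\le C\e^{CL^2}\dd^3,\qquad\dd\le\tfrac12.
\end{equation}
So the diffusion never leaves the ball. By (\ref{hp}), $\e^{\mathscr A_t}Q_c\le C\e^{CL^2}\bP^1_{c(0),c(1)}$ on $\F_t$ for $\frac12\le t<1$. Letting $t\to1$, we see that the path ends at $c(1)$, and
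\begin{equation}\label{dom}
\e^{\mathscr A_1}Q_c\le C\e^{CL^2}\bP^1_{c(0),c(1)}.
\end{equation}

(b) Let $\tilde c$ be a second curve at a small uniform distance $\dd$ from $c$, with function $\tilde h$. Couple the two diffusions $X,\tilde X$ by parallel displacement. They stay within the injectivity radius of each other, and $D_t=\rr(X_t,\tilde X_t)$ has no martingale part. On the ball $\{\tilde h(t,\cdot)>0\}$, the Hessian of $-\log\tilde h$ is at least $a/2$. If $\varphi(t,X_t)\ge C\dd$ with $C$ large, then $X_t$ lies in this ball, and $|\nn\log h-\nn\log\tilde h|\le C\dd(a+\varphi^{-2})$ at $X_t$. As long as this is so, the usual estimate for the coupling gives
$$dD_t\le\Big\{\frac{K-a}2D_t+C\dd(a+\varphi^{-2})\Big\}dt\le\Big\{a\Big(C\dd-\frac{D_t}4\Big)+C\dd\varphi^{-2}\Big\}dt.$$
By (\ref{exit}), we thus have $\sup_tD_t\le C\dd(1+\mathscr A_1)$ outside an event of probability $O(\dd^3)$. Therefore $|Q_c(F)-Q_{\tilde c}(F)|$ is $O(\dd)$ uniformly. By dominated convergence it is at most $C\dd\,Q_c((1+\mathscr A_1)|\nn F|)+o(\dd)$. We conclude by (\ref{dom}).
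\end{proof}

\begin{lem}\label{A2}
Any two curves $c_0,c_1:[0,n]\to M$ with the same endpoints and speed at most $L$, where $L\ge1$, are joined by a $CnL$-Lipschitz family $(c_\si)_{\si\in[0,1]}$ of curves with these endpoints and speed at most $CL$.
\end{lem}

\begin{proof}
Reparametrize the curves linearly on $[0,m]$, $m=\lceil nL\rceil$. Together with the two constant curves at their endpoints, they define a map on the boundary of $[0,m]^2$. It suffices to extend it to a $C$-Lipschitz map of the square.

Let $q:M\to\R^k$ be a quasi-isometry with quasi-inverse $q'$. Send each interior lattice point $(i,j)$ to
$$q'\big((1-j/m)\,q(c_0(i))+(j/m)\,q(c_1(i))\big).$$
Adjacent lattice points, including those on the boundary, have images at bounded distance. Map the interior edges to minimal geodesics. The boundary of each unit square is then a $C$-Lipschitz loop. Modulo $\Gamma$, such loops form a compact set, so each is uniformly close to one of finitely many of them. As $M$ is simply connected, these finitely many loops bound Lipschitz discs. Geodesic interpolation now fills every unit square with a uniform Lipschitz constant.
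\end{proof}

\begin{proof}[Proof of Proposition \ref{PB}]
(a) Take $\Gamma$-invariant smooth vector fields $X_1,\dots,X_l$ spanning $TM$, and let $\Theta_\zeta(z)=\exp_z\sum\zeta_iX_i(z)$. If $\zeta$ is uniform in a small ball of $\R^l$, then $\Theta_\zeta(z)$ lies within distance $1$ of $z$ and has a uniformly bounded density.

Let $c:[0,n]\to M$ be a curve from $x$ to $z$ of speed at most $L$, where $L\ge1$. For independent such vectors $\zeta^1,\dots,\zeta^{n-1}$, replace $c(t)$ by $\Theta_{(1-2|t-j|)\zeta^j}(c(t))$ when $|t-j|\le\frac12$. Concatenate the measures of Lemma \ref{A1} along the unit pieces of this curve, and let $\bar Q_c$ be the expectation of the result. Integrating over the junction points, we get
\begin{equation}\label{b1}
\bar Q_c\le\e^{CnL^2}\bP^n_{x,z}.
\end{equation}
Differentiating one piece at a time, we see in the same way that, for an $\ell$-Lipschitz family, the local Lipschitz constant of $\si\mapsto\bar Q_{c_\si}(F)$ is at most
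\begin{equation}\label{b2}
\e^{CnL^2}\ell\,\bP^n_{c_\si(0),c_\si(n)}(|\nn F|).
\end{equation}
By Lemma \ref{A2}, any two curves $c,c'$ from $x$ to $z$ of speed at most $L$ therefore satisfy
\begin{equation}\label{b3}
|\bar Q_c(F)-\bar Q_{c'}(F)|\le\e^{CnL^2}\bP^n_{x,z}(|\nn F|).
\end{equation}
In all three bounds $C$ is independent of $n$. So for $L\le C(1+D/n)$ the factor $\e^{CnL^2}$ is at most $C_n\e^{C_*D^2/n}$.

(b) Take an $r$-net of $M$ and a uniformly Lipschitz partition of unity $(\chi_a)$ with bounded overlap, subordinate to the balls $B(a,2r)$ around its points. Let $c^{ab}(x,z)$ run from $x$ to $a$, then to $b$, then to $z$, each time along a minimal geodesic in time $n/3$; the middle geodesic is fixed once and for all. Define
$$\bQ^n_{x,z}=\sum_{a,b}\chi_a(x)\chi_b(z)\,\bar Q_{c^{ab}(x,z)}.$$
These curves have speed at most $C(1+\rr(x,z)/n)$, and they depend on $(x,z)$ in a uniformly Lipschitz way. So (i) follows from (\ref{b1}). For $n=1$ only the first bound of Lemma \ref{A1} is used, and it is uniform when the metric is multiplied by a factor larger than $1$. For (ii), the variation of the curves is controlled by (\ref{b2}). The variation of the weights is controlled by (\ref{b3}), because the weights sum to $1$.

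(c) For (iii), let $c:[0,n+1]\to M$ be a minimal geodesic from $x$ to $y$. Let $\nu'$ and $\nu''$ be the laws of the last and the first unit piece under $\bar Q_c$. They satisfy the required upper bounds by Lemma \ref{A1}. Given $\zeta^n$ and the last piece, which starts at some point $z$, the path on $[0,n]$ has law $\bar Q_{c'}$ for a curve $c'$ from $x$ to $z$ of speed at most $C(1+D/n)$. By (\ref{b3}) and the bound on $\nu'$, after enlarging $C_*$ and $C_n$,
$$|\bar Q_c(F)-(\bQ^n_{x,\cdot}\otimes\nu')(F)|\le\tfrac12w_n(x,y)\bP^{n+1}_{x,y}(|\nn F|).$$
Conditioning on $\zeta^1$ and the first piece gives the same estimate for $\nu''\otimes\bQ^n_{\cdot,y}$, and (iii) follows.
\end{proof}

\end{document}
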